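\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\YY}{\overline{Y}}
\newcommand{\ZZ}{\overline{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title[Quotients of del Pezzo surfaces via root lattices]{Quotients of del Pezzo surfaces of high degree via root lattices}
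\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trepalin's theorem on the rationality of finite quotients of del Pezzo surfaces of degree at least four over a field of characteristic zero. The main tool is a criterion that involves only the abelianization of the group and the rank of the invariant Picard lattice. The remaining cases reduce to toric surfaces, conic bundles and a few changes of variables. The singularities of the quotients are never computed, and a single quartic surface gives non-rational quotients for all four exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ka$ be a field of characteristic zero. A surface over $\ka$ is called \textit{$\ka$-rational} if it is birational to $\Pro^2$ over $\ka$, and \textit{rational} if this holds over the algebraic closure $\kka$. By Castelnuovo's theorem a finite quotient of a rational surface is rational. It need not be $\ka$-rational, even when the original surface is.

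For del Pezzo surfaces this question was studied by Trepalin. He treated the degrees $9$ and $6$ in \cite{Tr14} and conic bundles in \cite{Tr16}. Building on both papers, he treated the degrees $8$, $5$ and $4$ in \cite{Tr18}. The outcome is the following theorem, on which his classification in lower degrees rests (see \cite{Tr19}).

\begin{theorem}[{\cite[Theorem 1.1]{Tr18}}]
\label{main}
Let $X$ be a del Pezzo surface over $\ka$ with a $\ka$-point, and let $G \subset \Aut_{\ka}(X)$ be a finite group.

(i) If $K_X^2 \geqslant 5$, then $X/G$ is $\ka$-rational.

(ii) If $K_X^2 = 4$, then $X/G$ is $\ka$-rational, except possibly when $|G| \in \{1,2,4\}$ and no nontrivial element of $G$ fixes a curve pointwise.

(iii) For each of the four groups of order $1$, $2$ or $4$, the exceptional case of (ii) occurs over a suitable field with $X/G$ not $\ka$-rational.
\end{theorem}

Our aim is a simpler proof that uses no results of these papers. We derive part (i) from a statement in which $\ka$-points play no role.

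\begin{theorem}[{cf. \cite[Corollary 1.2]{Tr18}, \cite[Remark 1.10]{Tr19}}]
\label{geq5}
If a finite group $G$ acts on a smooth projective rational surface $X$ with $K_X^2 \geqslant 5$, then $X/G$ is $\ka$-birational to a smooth projective surface $Y$ with $K_Y^2 \geqslant 5$.
\end{theorem}

From \cite{Tr14} and \cite{Tr18} we keep the induction over normal subgroups $N \lhd G$, the use of toric surfaces, and most of the choices of $N$. The difference is in the treatment of $X/N$. In most cases those papers find its singular points, resolve them, and search for curves to contract. We argue from the other end. A minimal model with $K^2 \leqslant 4$ would put a root lattice of type $D$ or $E$ into the Picard group of the resolution, and no root can vanish in the class group of $\XX/N$. This is impossible when the class group is small (Proposition~\ref{roots}).

This one argument covers the quintic del Pezzo surface, both icosahedral actions on the quadric, and the primitive groups acting on the plane. The classification of finite subgroups of $\mathrm{PGL}_3$ is not needed. For the few abelian groups $N$ that remain, we write down the quotient map.

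Section 2 contains the classical results that we use and three elementary lemmas on quotients. The lattice criterion is proved in Section 3. Parts (i), (ii) and (iii) of Theorem~\ref{main} are proved in Sections 4, 5 and 6 respectively.

\begin{notation}
Surfaces are projective, and $\XX = X \otimes \kka$. A \textit{$G$-surface} is a surface with a faithful action of a finite group $G$ over $\ka$. The group $\Gamma = G \times \Gal(\kka/\ka)$ acts on $\XX$, and it acts on $\Pic(\XX)$ through a finite quotient. Every normal subgroup of $G$ is normal in $\Gamma$. For $H \subset \Gamma$ we write $\rho(\XX)^H$ for the rank of $\Pic(\XX)^H$. A \textit{line} on a del Pezzo surface $X$ is a $(-1)$-curve on $\XX$. We fix a primitive cube root of unity $\omega$.
\end{notation}

\section{Preliminaries}

\subsection{$G$-minimal rational surfaces}

A smooth $G$-surface is \textit{$G$-minimal} if it has no $\Gamma$-orbit of pairwise disjoint $(-1)$-curves. Contracting such orbits increases $K^2$ and leads to a \textit{$G$-minimal model}. We rely on two classical theorems.

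\begin{theorem}[{\cite[Theorem 1]{Isk79}}]
\label{Minclass}
A $G$-minimal rational surface $X$ is a del Pezzo surface with $\rho(\XX)^{\Gamma} = 1$ or a $G$-equivariant conic bundle with $\rho(\XX)^{\Gamma} = 2$.
\end{theorem}

\begin{theorem}[{\cite[Chapter 4]{Isk96}}]
\label{ratcrit}
A minimal rational surface $X$ is $\ka$-rational exactly when $X(\ka) \ne \varnothing$ and $K_X^2 \geqslant 5$.
\end{theorem}

A rational conic bundle $X$ has $8 - K_X^2$ singular geometric fibres. For the standard descriptions of del Pezzo surfaces over $\kka$, recalled below where needed, see \cite[Chapter 8]{Dol12}.

\begin{remark}
\label{orbits}
On a del Pezzo surface with $\rho(\XX)^{\Gamma} = 1$, the length of every $\Gamma$-orbit of lines is divisible by $K_X^2$. Indeed, the sum $D$ of the orbit of a line $\ell$ has class $-aK_X$, where $a = D \cdot \ell$ is an integer, and the length is $-K_X \cdot D = aK_X^2$. In particular, $\XX$ is not the blowup of $\Pro^2$ at one or two points.
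\end{remark}

\subsection{Quotients}

In this subsection $X$ is a smooth rational $G$-surface.

\begin{definition}
A normal subgroup $N \lhd G$ is \textit{good} if $X/N$ is $G/N$-equivariantly birational over $\ka$ to a smooth $G/N$-surface $Y$ with $K_Y^2 \geqslant 5$.
\end{definition}

Thus Theorem~\ref{geq5} says that $G$ itself is good when $K_X^2 \geqslant 5$.

\begin{lemma}[{cf. \cite[Sections 2 and 4]{Tr14}}]
\label{toric}
If $N \lhd G$ and $\XX/N$ is toric, then $N$ is good. This applies when $\XX$ is toric and $N$ lies in its torus.
\end{lemma}

\begin{proof}
Let $Y$ be a $G/N$-minimal model of the minimal resolution of $X/N$. Minimal resolutions and contractions of $(-1)$-curves take toric surfaces to toric surfaces, so $\YY$ is toric. If $Y$ is a del Pezzo surface, then $K_Y^2 \geqslant 6$, because $\Aut(\YY)$ is infinite. If $Y$ is a conic bundle, then the torus has a dense orbit on the base, so there are at most two singular fibres.
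\end{proof}

\begin{lemma}[{cf. \cite[Proposition 1.6]{Tr16}}]
\label{conic}
If $X \to B$ is a $G$-equivariant conic bundle and $K_X^2 \geqslant 5$, then $G$ is good.
\end{lemma}

\begin{proof}
Let $G_0$ and $H$ be the kernel and the image of $G \to \Aut(B)$. Let $\Sigma \subset \overline{B}/H$ consist of the branch points of $\overline{B} \to \overline{B}/H$ and the images of the singular fibres. We claim that $|\Sigma| \leqslant 3$.

There are at most three branch points and at most three singular fibres. So the claim is clear unless $H \ne 1$ and some singular fibre has a free $H$-orbit. In that case $|H|$ is $2$ or $3$, there is only one such orbit, and there are two branch points. This proves the claim.

Outside $\Sigma$ the morphism $X/G \to B/H$ is smooth, with geometric fibres $\Pro^1/G_0 \cong \Pro^1$. Resolving the singularities and passing to a relatively minimal model over $B/H$, we get a conic bundle with at most three singular fibres.
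\end{proof}

Suppose that $N \lhd G$ is abelian. Let $W_1, \ldots, W_s$ be all the eigenspaces of $N$ in $H^0(\XX, -K_X)$ that have a given dimension $r$. They define a rational map
$$
\psi_r \colon \XX \dashrightarrow \Pro(W_1^*) \times \ldots \times \Pro(W_s^*).
$$
Let $Y_r$ be the closure of its image, and let $F_r \subset \kka(X)$ be the function field of $Y_r$.

\begin{lemma}
\label{eigen}
If $Y_r$ is a del Pezzo surface of degree at least $5$ and $[\kka(X) : F_r] \leqslant |N|$, then $N$ is good.
\end{lemma}

\begin{proof}
We have $F_r \subset \kka(X)^N$, so these fields coincide. The group $\Gamma$ acts semilinearly on $H^0(\XX, -K_X)$ and normalizes $N$, so it permutes the $W_i$. Hence $Y_r$ and the birational map $\XX/N \dashrightarrow Y_r$ descend to $\ka$, compatibly with $G/N$.
\end{proof}

\section{Root lattices}

This section is devoted to the following criterion.

\begin{proposition}
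\label{roots}
Let $X$ be a smooth rational $G$-surface. A subgroup $N \lhd G$ is good in each of the following cases:

(i) $\rho(\XX)^N = 1$, and $N/[N,N]$ has order $2$ or $5$;

(ii) $\rho(\XX)^N \leqslant 2$, and $N = [N,N]$.
\end{proposition}

Let $f \colon X \to X/N$ be the quotient map, $\pi \colon Z \to X/N$ the minimal resolution, and $Y$ a $G/N$-minimal model of $Z$. We assume that $K_Y^2 \leqslant 4$ and look for a contradiction.

Let $R$ be the orthogonal complement of $\Pic(\YY)^{\Gamma}$ in $\Pic(\YY)$. It is a negative definite root lattice of type $D_n$ with $n \geqslant 4$, or $E_6$, $E_7$, $E_8$. Indeed, if $Y$ is a del Pezzo surface with $\rho(\YY)^{\Gamma} = 1$, then $R = K_Y^{\perp}$ has type $D_5$, $E_6$, $E_7$ or $E_8$ by \cite[Chapter IV]{Man74}. Otherwise $Y$ is a conic bundle with fibre class $F$ and $n \geqslant 4$ singular fibres. Choose a component $C_i$ of each of them. Then
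$$
R = \langle K_Y, F \rangle^{\perp} = \Bigl\{ \sum m_i C_i - cF \Bigm| \sum m_i = 2c \Bigr\} \cong D_n.
$$
The \textit{roots} are the elements of $R$ with square $-2$.

We pull $R$ back to $\Pic(\ZZ)$. It is $\Gamma$-stable and has no nonzero invariants. By averaging, it is orthogonal to every $\Gamma$-invariant class, in particular to an ample one. Thus no nonzero element of $R$ is effective.

Let $\Lambda \subset \Pic(\ZZ)$ be generated by the $\pi$-exceptional curves. They form a basis of $\Lambda$, which is permuted by $\Gamma$. So each element of $\Lambda$ has a unique expression $A - B$, where $A$ and $B$ are effective exceptional divisors without common components.

\begin{lemma}
\label{noroot}
No root of $R$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that a root has an expression $A - B$ as above. Neither it nor its negative is effective, so $A$ and $B$ are nonzero. Quotient singularities are rational, so every nonzero effective exceptional divisor has arithmetic genus $p_a \leqslant 0$ by \cite[Proposition 1]{Art66}. Also $K_Z \cdot A \geqslant 0$, since $\pi$ is minimal. Hence
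$$
A^2 = 2p_a(A) - 2 - K_Z \cdot A \leqslant -2.
$$
The same holds for $B$, and $A \cdot B \geqslant 0$. Therefore $(A - B)^2 \leqslant -4$, a contradiction.
\end{proof}

Consider the $\Gamma$-equivariant homomorphism $\varphi = f^* \pi_* \colon \Pic(\ZZ) \to \Pic(\XX)^N$.

\begin{lemma}
\label{kernel}
The group $(\ker \varphi)/\Lambda$ embeds in $\Hom(N, \kka^*)$, and $\varphi(R)$ is a free abelian group of rank less than $\rho(\XX)^N$.
\end{lemma}

\begin{proof}
The map $\pi_*$ identifies $\Pic(\ZZ)/\Lambda$ with the group of Weil divisor classes on $\XX/N$. If $f^*D$ is the divisor of a function $h$, then $N$ multiplies $h$ by a character. This character depends only on the class of $D$, and additively so. If it is trivial, then $h$ is a function on $\XX/N$ with divisor $D$. This gives the embedding.

Every element of $\varphi(R)$ has zero $\Gamma$-average. On the other hand, the free group $\Pic(\XX)^N$ contains a $\Gamma$-invariant ample class. This gives the bound on the rank.
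\end{proof}

\begin{proof}[Proof of Proposition \ref{roots}]
(i) By Lemma~\ref{kernel} we have $\varphi(R) = 0$. The two lemmas then give a homomorphism $\chi \colon R \to \Z/p$, with $p = 2$ or $5$, that vanishes on no root. The lattice $R$ contains a copy of $D_4 \subset \Z^4$, with roots $\pm e_i \pm e_j$.

If $p = 2$, then $\chi$ vanishes on one of $e_1 - e_2$, $e_2 - e_3$ and their sum. If $p = 5$, then $\chi$ extends from $D_4$ to $\Z^4$, since the index is $2$. Up to sign $\Z/5$ has only three elements, so $\chi(e_i) = \pm\chi(e_j)$ for some $i \ne j$. In both cases $\chi$ vanishes on a root, a contradiction.

(ii) Now $\ker \varphi = \Lambda$. By the two lemmas $\varphi(R) \cong \Z$, and $\varphi$ vanishes on no root. So the condition $\varphi > 0$ defines a system of positive roots. Let $\theta$ be the highest root. In types $D$ and $E$ the extra vertex of the extended Dynkin diagram is a leaf. That is, exactly one simple root $\alpha$ is not orthogonal to $\theta$, and $\alpha \cdot \theta = -1$.

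The elements of $\varphi(R)$ have zero average, so some $\sigma \in \Gamma$ acts on $\varphi(R)$ by $-1$. The isometry $-\sigma$ of $R$ preserves the positive roots, so it fixes $\theta$ and $\alpha$. Thus $\sigma\theta = -\theta$ and $\sigma\alpha = -\alpha$.

Choose coprime integers $a$, $b$ such that $x = a\alpha + b\theta$ lies in $\ker \varphi = \Lambda$, and write $x = A - B$ as above. From $\sigma x = -x$ we get $B = \sigma A$. Hence for $y \in \{\alpha, \theta\}$ the number
$$
x \cdot y = A \cdot y - A \cdot \sigma^{-1} y = 2 A \cdot y
$$
is even. But $x \cdot \alpha = -2a - b$ and $x \cdot \theta = -a - 2b$. So $a$ and $b$ are both even, a contradiction.
\end{proof}

\begin{remark}
Part (ii) replaces the treatment of the icosahedral actions on $\Pro^1 \times \Pro^1$ in Lemmas 3.7 and 3.8 of the arXiv version of \cite{Tr18}. It also avoids a difficulty there. The two curves contracted in those lemmas are said to be disjoint. However, they come from two orbits of twelve fibres, which cross in $144$ points, and only $24$ of these points have nontrivial stabilizers. So the curves still meet on the resolution.
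\end{remark}

\section{Del Pezzo surfaces of degree at least $5$}

The induction step for Theorem~\ref{geq5} is the following.

\begin{proposition}
\label{DP5}
Let $G \ne 1$, and let $X$ be a del Pezzo $G$-surface with $K_X^2 \geqslant 5$ and $\rho(\XX)^{\Gamma} = 1$. Then $G$ has a nontrivial good normal subgroup.
\end{proposition}

Three actions require a computation, and we do these first.

\begin{lemma}
\label{DP8V4}
Let $\XX = \Pro^1 \times \Pro^1$, and let $N \cong (\Z/2)^2$ be a normal subgroup of $G$ that preserves both rulings and acts faithfully on each factor. Then $N$ is good.
\end{lemma}

\begin{proof}
In suitable coordinates $N$ is generated by $(x,y) \mapsto (-x,-y)$ and $(x,y) \mapsto (x^{-1},y^{-1})$. Suitable multiples of $xy \pm 1$ and $x \pm y$ embed $\XX$ as the quadric $x_0^2 + x_1^2 + x_2^2 + x_3^2 = 0$, and $N$ changes the signs of an even number of $x_1$, $x_2$, $x_3$. Anticanonical sections are quadratic forms modulo the equation. So $\psi_2 \colon \XX \dashrightarrow (\Pro^1)^3$ is given by
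$$
u_1 = \frac{x_2x_3}{x_0x_1}, \qquad u_2 = \frac{x_1x_3}{x_0x_2}, \qquad u_3 = \frac{x_1x_2}{x_0x_3}.
$$
For $\{i,j,k\} = \{1,2,3\}$ we have $u_ju_k = (x_i/x_0)^2$. Hence $\kka(X) = F_2(x_1/x_0, x_2/x_0)$ has degree at most $4$ over $F_2$, and $Y_2$ has the equation $1 + u_1u_2 + u_1u_3 + u_2u_3 = 0$. In the coordinates $v_i = (1+u_i)/(1-u_i)$ this reads $v_1v_2v_3 = -1$. It defines a smooth divisor of type $(1,1,1)$, which is a del Pezzo surface of degree $6$. Now apply Lemma~\ref{eigen}.
\end{proof}

A del Pezzo surface $\XX$ of degree $6$ is the union of the torus $T = \{abc = 1\}$ and a hexagon of lines. We have $\Aut(\XX) = T \rtimes D$, where the symmetry group $D$ of the hexagon acts by permuting $a$, $b$, $c$ and by inverting all three. The functions $1$, $a^{\pm 1}$, $b^{\pm 1}$, $c^{\pm 1}$ give a basis of $H^0(\XX, -K_X)$.

\begin{lemma}
\label{DP6rot}
Let $X$ be a del Pezzo $G$-surface of degree $6$. Let $N \lhd G$ have order $2$ or $3$ and act faithfully on the hexagon by rotations. Then $N$ is good.
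\end{lemma}

\begin{proof}
A generator of $N$ has the form $t \mapsto t_0 w(t)$, where $w \in D$ is a nontrivial rotation. The endomorphism $t \mapsto t\,w(t)^{-1}$ of $T$ is surjective, so $N$ fixes a point of $T$. Taking this point as the origin, we may assume that $N = \langle w \rangle$.

If $|N| = 2$, then $w$ is the inversion. The map $\psi_3 \colon \XX \dashrightarrow \Pro^2$ is given by $A = a - a^{-1}$, $B = b - b^{-1}$, $C = c - c^{-1}$. The law of cosines
$$
A^2 = B^2 + C^2 + (a + a^{-1})BC
$$
shows that $a + a^{-1} \in F_3$, and by symmetry $b + b^{-1} \in F_3$. So $F_3(a)$ has degree at most $2$ over $F_3$. It contains $A$, hence $B$, hence $b$, and therefore equals $\kka(X)$.

If $|N| = 3$, then $w$ permutes $a$, $b$, $c$ cyclically. Put
$$
A_j = a + \omega^j b + \omega^{2j} c, \qquad B_j = a^{-1} + \omega^j b^{-1} + \omega^{2j} c^{-1}.
$$
The map $\psi_2 \colon \XX \dashrightarrow \Pro^1 \times \Pro^1$ is given by $u_1 = B_1/A_1$ and $u_2 = B_2/A_2$. Expanding and using $abc = 1$, we find
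$$
A_1^3 + B_1^3 = A_2^3 + B_2^3, \qquad 3B_1 = A_2^2 - A_0A_1, \qquad 3B_2 = A_1^2 - A_0A_2.
$$
In terms of the nonconstant function $s = A_2/A_1$ these identities become
$$
s^3 = \frac{1 + u_1^3}{1 + u_2^3}, \qquad 3u_1 = s^2A_1 - A_0, \qquad 3u_2 = s^{-1}A_1 - A_0.
$$
So $F_2(s)$ has degree at most $3$ over $F_2$. It contains $A_0$, $A_1$, $A_2$, and therefore equals $\kka(X)$.

In both cases Lemma~\ref{eigen} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP5}]
Let $N$ be a minimal nontrivial normal subgroup of $G$. It is either perfect or elementary abelian. By Remark~\ref{orbits} there are four surfaces to consider.

\smallskip
\textit{The plane.} If $N$ is perfect, apply Proposition~\ref{roots}(ii). If $N$ is diagonalizable, apply Lemma~\ref{toric}. Otherwise $N$ is abelian, but two of its elements have lifts $g, h \in \mathrm{SL}_3(\kka)$ that do not commute. Their commutator is $\omega^{\pm 1}$, so $g$ and $h$ act irreducibly. By Schur's lemma, an element of $\mathrm{PGL}_3(\kka)$ centralizing $N$ is determined by the commutators of its lift with $g$ and $h$, which are cube roots of unity. Hence $N \cong (\Z/3)^2$ is its own centralizer.

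Conjugation preserves the commutator pairing, so $G/N$ embeds in $\mathrm{SL}_2(\mathbb{F}_3)$. By the minimality of $N$ it fixes no nonzero vector, so it is not a $3$-group. Thus it contains $-1$, the only involution of $\mathrm{SL}_2(\mathbb{F}_3)$. The preimage of $\{\pm 1\}$ is normal in $G$, and its abelianization has order $2$. It is good by Proposition~\ref{roots}(i).

\smallskip
\textit{The quadric.} If $N$ is perfect, apply Proposition~\ref{roots}(ii). If $N$ exchanges the rulings, then $|N| = 2$ by minimality, and Proposition~\ref{roots}(i) applies. Otherwise $N$ is abelian and acts on the two factors, with kernels $N_1$ and $N_2$. The subgroup $N_1 \times N_2$ is normal in $G$. If it equals $N$, then $\XX/N \cong \Pro^1 \times \Pro^1$ is toric. If it is trivial, then $N$ embeds in $\mathrm{PGL}_2(\kka)$. So either $N$ is cyclic and lies in a torus, or $N$ is as in Lemma~\ref{DP8V4}.

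\smallskip
\textit{Degree $6$.} The group $\Aut(\XX)$ is solvable, so $N$ is elementary abelian. If $N \subset T$, apply Lemma~\ref{toric}. Otherwise $N$ embeds in $D$ by minimality. By Remark~\ref{orbits} the image of $\Gamma$ in $D$ is transitive on the six lines, so it contains a rotation of order $3$. A reflection does not commute with its conjugate by this rotation. Hence $N$ contains no reflections, and Lemma~\ref{DP6rot} applies.

\smallskip
\textit{Degree $5$.} The classes of the five conic bundles on $\XX$ form a basis of $\Pic(\XX) \otimes \mathbb{Q}$, and $\Aut(\XX) \cong \mathfrak{S}_5$ permutes them faithfully. Since $\rho(\XX)^{\Gamma} = 1$, the group $\Gamma$ permutes them transitively. So does its normal subgroup $N$, because $5$ is prime. Therefore $\rho(\XX)^N = 1$, and $N$ is perfect or has order $5$. Apply Proposition~\ref{roots}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geq5}]
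We use induction on $|G|$, the case $G = 1$ being trivial. We may assume that $X$ is $G$-minimal. By Theorem~\ref{Minclass}, Lemma~\ref{conic} and Proposition~\ref{DP5}, there is a good subgroup $N \ne 1$. So $X/G$ is birational to $Y/(G/N)$ for a smooth rational $G/N$-surface $Y$ with $K_Y^2 \geqslant 5$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}
\label{goodrat}
Let $X$ be a smooth rational $G$-surface with a $\ka$-point. If $G$ has a good normal subgroup, possibly trivial, then $X/G$ is $\ka$-rational.
\end{corollary}

\begin{proof}
By Theorem~\ref{geq5} the surface $X/G$ is birational to a smooth surface $Y$ with $K_Y^2 \geqslant 5$, which we may take to be minimal. A rational map from a smooth variety with a $\ka$-point to a projective variety yields a $\ka$-point on the target (the Lang--Nishimura lemma \cite{Nis55}). So $Y(\ka) \ne \varnothing$, and Theorem~\ref{ratcrit} applies.
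\end{proof}

If $K_X^2 \geqslant 5$, the trivial subgroup is good. This proves Theorem~\ref{main}(i).

\section{Del Pezzo surface of degree $4$}

By Corollary~\ref{goodrat}, the next proposition implies Theorem~\ref{main}(ii).

\begin{proposition}
\label{DP4}
Let $X$ be a del Pezzo $G$-surface of degree $4$. Then either $G$ has a good normal subgroup, or $|G| \in \{1,2,4\}$ and every nontrivial element of $G$ has finitely many fixed points.
\end{proposition}

We recall the geometry of $\XX$ (see \cite[Section 8.6]{Dol12}). Quartic del Pezzo surfaces are the base loci of pencils of quadrics in $\Pro^4$ whose discriminant has five distinct roots. In a suitable basis $x_1, \ldots, x_5$ of $H^0(\XX, -K_X)$ the equations are
$$
\sum x_i^2 = \sum a_i x_i^2 = 0
$$
with distinct $a_i$. The five singular members of the pencil have rank $4$, and their vertices are the coordinate points. Hence $\Gamma$ permutes the $x_i$ up to scalars.

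Let $\iota_i$ change the sign of $x_i$, so that $\iota_1 \cdots \iota_5 = 1$. These involutions generate the kernel $E \cong (\Z/2)^4$ of the action of $\Aut(\XX)$ on the pencil. The group $E$ permutes the sixteen lines simply transitively. No point of $\XX$ has three zero coordinates, so for $i \ne j$ the fixed locus of $\iota_i\iota_j$ consists of the four points with $x_i = x_j = 0$. Put
$$
V = \{1,\ \iota_1\iota_2,\ \iota_1\iota_3,\ \iota_2\iota_3\}.
$$

\begin{lemma}
\label{DP4iota}
If $G$ contains some $\iota_i$, then $G$ has a good normal subgroup.
\end{lemma}

\begin{proof}
Let $I = \{ i \mid \iota_i \in G \}$, and let $N \lhd G$ be generated by the $\iota_i$ with $i \in I$. Then $\XX/N$ is given by the same two equations in the weighted projective space with coordinates $x_i^2$ for $i \in I$ and $x_j$ for $j \notin I$. If $|I| = 1$, we eliminate $x_i^2$ and get a smooth quadric surface. If $|I| \geqslant 2$, we eliminate two of the squares and get a weighted projective plane. Both are toric, so Lemma~\ref{toric} applies.
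\end{proof}

\begin{lemma}
\label{DP4prime}
If $G$ has a normal subgroup $N = \langle g \rangle$ of prime order with $g \notin E$, then $G$ has a good normal subgroup.
\end{lemma}

\begin{proof}
The element $g$ fixes exactly two members of the pencil. So, after renumbering, it permutes the singular members as $(12)(34)$, $(123)$ or $(12345)$. We lift $g$ to a linear map of the same order.

\textit{Order $2$.} The eigenspaces of $g$ have dimensions $3$ and $2$, with bases $x,y,z$ and $u,v$. The pencil is spanned by an invariant form and an anti-invariant form, both of rank at least $4$. So for a suitable choice of $x,y,z$ the equations of $\XX$ are
$$
q(x,y,z) = q'(u,v), \qquad ux = vy,
$$
with $q' \ne 0$. Here $\psi_3 = (x:y:z)$. The second equation gives $\kka(X) = F_3(u/z)$, and then the first gives $(u/z)^2 \in F_3$. So $N$ is good by Lemma~\ref{eigen}.

\textit{Order $3$.} The equations of the fourth and the fifth singular quadrics are eigenvectors of $g$ with different eigenvalues. Multiplying $g$ by a power of $\omega$, we may assume that these are $\omega$ and $\omega^2$. One equation involves $x_5^2$ and the other involves $x_4^2$, so $x_4$ and $x_5$ have eigenvalues $\omega$ and $\omega^2$ in some order. The span of $x_1,x_2,x_3$ is the regular representation of $N$. Hence the eigenspaces for $1$, $\omega$, $\omega^2$ have bases $\{t\}$, $\{x,y\}$, $\{z,w\}$, and the equations are
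$$
t\, l(x,y) = q(z,w), \qquad t\, l'(z,w) = q'(x,y).
$$
The forms $l$, $l'$, $q$, $q'$ are nonzero, since both quadrics have rank $4$. Here $\psi_2 = \bigl((x:y),(z:w)\bigr)$ and $\kka(X) = F_2(z/x)$. The relation $l(x,y)q'(x,y) = l'(z,w)q(z,w)$ gives $(z/x)^3 \in F_2$. So $N$ is good by Lemma~\ref{eigen}.

\textit{Order $5$.} At least one of the sixteen lines is $g$-invariant. Two such lines would differ by a nontrivial element of $E$ commuting with $g$, and there is none. So the line is unique, hence $\Gamma$-invariant. Contracting it shows that the trivial subgroup is good.
\end{proof}

\begin{lemma}[{cf. \cite[Lemma 5.8]{Tr18}}]
\label{DP4V}
If $G \cap E = V$, then $X/V$ is $G/V$-equivariantly birational to a del Pezzo surface $X'$ of degree $4$ such that $G/V$ acts faithfully on the pencil of quadrics of $X'$.
\end{lemma}

\begin{proof}
Consider the map $\Pro^4 \dashrightarrow \Pro^4$ given by
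$$
(y_1 : \ldots : y_5) = \left( \frac{x_2x_3}{x_1} : \frac{x_1x_3}{x_2} : \frac{x_1x_2}{x_3} : x_4 : x_5 \right).
$$
On the coordinate torus it is an isogeny with kernel $V$. The group $\Gamma$ normalizes $V$, so it preserves $\{1,2,3\}$ and permutes the $y_i$ up to scalars. Thus the map is $\Gamma$-equivariant. The identity
$$
\sum \lambda_i x_i^2 = \lambda_1 y_2y_3 + \lambda_2 y_1y_3 + \lambda_3 y_1y_2 + \lambda_4 y_4^2 + \lambda_5 y_5^2
$$
identifies the pencil of $\XX$ equivariantly with a pencil of quadrics in the $y_i$. The form on the right has determinant $\frac{1}{4}\lambda_1 \cdots \lambda_5$, so the discriminant of the new pencil has five distinct roots. Its base locus is the required surface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP4}]
Put $G_0 = G \cap E$ and $H = G/G_0$. By Lemma~\ref{DP4iota} we may assume that every nontrivial element of $G_0$ has the form $\iota_i\iota_j$. Any two of the pairs $\{i,j\}$ that occur must meet, since $\iota_1\iota_2 \cdot \iota_3\iota_4 = \iota_5$. So after renumbering $G_0$ is $1$, $\langle \iota_1\iota_2 \rangle$ or $V$.

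If $H = 1$, the second alternative holds, so let $H \ne 1$. The group $H \subset \mathrm{PGL}_2(\kka)$ preserves a set of five points of $\Pro^1$. It does not contain $(\Z/2)^2$, whose orbits on $\Pro^1$ all have even length. Hence $H$ is cyclic, or dihedral of order $2n$ with $n$ odd. In particular, it has a normal subgroup of prime order $p$, and $p$ can be chosen odd unless $H$ is a cyclic $2$-group.

If $G_0 = 1$, then Lemma~\ref{DP4prime} gives a good subgroup. If $G_0 = V$, the same applies to the action of $H$ on the surface $X'$ of Lemma~\ref{DP4V}, and the preimage in $G$ of a good subgroup of $H$ is good.

Let $G_0 = \langle \iota_1\iota_2 \rangle$. If $p$ is odd, then $G$ has a normal subgroup of order $2p$, and we apply Lemma~\ref{DP4prime} to its unique subgroup of order $p$. Otherwise $H$ is a cyclic $2$-group in $\mathfrak{S}_5$. It preserves $\{1,2\}$, so it contains no $4$-cycle, and therefore $|G| = 4$. If $G$ is not cyclic, we apply Lemma~\ref{DP4prime} to an involution outside $G_0$. If $G$ is cyclic, then $\iota_1\iota_2$ is a power of each nontrivial element, and the second alternative holds.
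\end{proof}

\section{Examples of nonrational quotients}

Let $\ka = \C(t)$, and let $X \subset \Pro^4_{\ka}$ be given by
\begin{equation}
\label{example}
x_1^2 - x_2^2 = 2(x_3^2 - x_4^2), \qquad x_1^2 + x_2^2 + x_3^2 + x_4^2 = t x_5^2.
\end{equation}
This is a del Pezzo surface of degree $4$. Its section $x_5 = 0$ is a smooth curve $C$ of genus $1$ defined over $\C$, so $X(\ka) \ne \varnothing$. The automorphism
$$
g \colon (x_1 : x_2 : x_3 : x_4 : x_5) \mapsto (-x_2 : x_1 : x_4 : x_3 : x_5)
$$
of $X$ satisfies $g^2 = \iota_1\iota_2$. Let $G$ be one of the groups
$$
1, \qquad \langle \iota_1\iota_2 \rangle, \qquad V, \qquad \langle g \rangle.
$$
Every nontrivial element of $G$ has a power in $V \setminus \{1\}$. So it has finitely many fixed points, none of them on $C$. The following proposition therefore proves Theorem~\ref{main}(iii). The obstruction that we use is the classical one of an irrational curve fixed by an involution (cf. \cite{BB00}, \cite{BP13}).

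\begin{proposition}
\label{nonrat}
For each of these four groups, $X/G$ is not $\ka$-rational.
\end{proposition}

\begin{proof}
Let $X_0$ be the complex surface given by \eqref{example} with $t = 1$. The involution $\sigma = \iota_5$ commutes with $G$, does not belong to $G$, and fixes $C$ pointwise. Let $Y_0$ be a $\langle \sigma \rangle$-minimal model of the minimal resolution of $X_0/G$. Since $G$ acts freely on $C$, the image $C'$ of $C$ in $Y_0$ is a curve of genus $1$. It is fixed pointwise by $\sigma$. We claim that $K_{Y_0}^2 \leqslant 4$, and check the two cases of Theorem~\ref{Minclass}.

Suppose that $Y_0$ is a del Pezzo surface with invariant Picard rank $1$. An involution of $\Pro^2$, or an involution of $\Pro^1 \times \Pro^1$ that exchanges the rulings, fixes no curve of genus $1$. So $Y_0$ contains a line, and $K_{Y_0}^2 \leqslant 2$ by Remark~\ref{orbits}.

Suppose that $Y_0$ is a conic bundle. The curve $C'$ dominates the base, so $\sigma$ acts trivially on the base. On each smooth fibre $\sigma$ has two fixed points, and the fixed locus is transversal to the fibre. So $C' \to \Pro^1$ is a double cover whose four branch points lie under singular fibres. Hence $K_{Y_0}^2 \leqslant 4$, as claimed.

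The surface $X$ is the twist of $X_0 \otimes \ka$ by $\sigma$ along the extension $\ka(\sqrt{t})/\ka$. Hence $X/G$ is birational to the corresponding twist $Y$ of $Y_0 \otimes \ka$. All $(-1)$-curves of $Y_0 \otimes \kka$ are defined over $\C$, so the Galois group permutes the $(-1)$-curves of $\YY$ through $\langle \sigma \rangle$. Thus $Y$ is minimal and $K_Y^2 \leqslant 4$. By Theorem~\ref{ratcrit} it is not $\ka$-rational.
\end{proof}

\begin{remark}
For $G \ne 1$ one also gets examples where $G$ acts on a $\ka$-rational surface, as in \cite[Section 6]{Tr18}. Let $X'$ be the twist of $X_0 \otimes \ka$ by $\iota_3\iota_4 = \sigma\iota_1\iota_2$. Since $\iota_1\iota_2$ is a central element of $G$, the group $G$ acts on $X'$, and $X'/G \cong X/G$.

The involution $\iota_3\iota_4$ has four fixed points, so by the Lefschetz formula its $(-1)$-eigenspace in $\Pic(X_0)$ has rank $2$. This leaves no room for a lattice $R$ of rank at least $4$ as in Section 3, so a minimal model of $X'$ has $K^2 \geqslant 5$. The four fixed points give $\ka$-points of $X'$. Hence $X'$ is $\ka$-rational.
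\end{remark}

\begin{thebibliography}{Man74}

\bibitem[Art66]{Art66}
M.\,Artin, On isolated rational singularities of surfaces, Amer. J. Math., 1966, 88, 129--136

\bibitem[BB00]{BB00}
L.\,Bayle, A.\,Beauville, Birational involutions of $\mathbf{P}^2$, Asian J. Math., 2000, 4(1), 11--17

\bibitem[BP13]{BP13}
F.\,Bogomolov, Yu.\,Prokhorov, On stable conjugacy of finite subgroups of the plane Cremona group, I, Cent. Eur. J. Math., 2013, 11(12), 2099--2105

\bibitem[Dol12]{Dol12}
I.\,V.\,Dolgachev, Classical algebraic geometry: a modern view, Cambridge University Press, Cambridge, 2012

\bibitem[Isk79]{Isk79}
V.\,A.\,Iskovskikh, Minimal models of rational surfaces over arbitrary fields, Math. USSR Izv., 1980, 14(1), 17--39

\bibitem[Isk96]{Isk96}
V.\,A.\,Iskovskikh, Factorization of birational mappings of rational surfaces from the point of view of Mori theory, Russian Math. Surveys, 1996, 51, 585--652

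\bibitem[Man74]{Man74}
Yu.\,I.\,Manin, Cubic forms: algebra, geometry, arithmetic, North-Holland, Amsterdam, 1974

\bibitem[Nis55]{Nis55}
H.\,Nishimura, Some remarks on rational points, Mem. Coll. Sci. Univ. Kyoto Ser. A Math., 1955, 29, 189--192

\bibitem[Tr14]{Tr14}
A.\,S.\,Trepalin, Rationality of the quotient of $\mathbb{P}^2$ by finite group of automorphisms over arbitrary field of characteristic zero, Cent. Eur. J. Math., 2014, 12(2), 229--239

\bibitem[Tr16]{Tr16}
A.\,S.\,Trepalin, Quotients of conic bundles, Transformation Groups, 2016, 21(1), 275--295

\bibitem[Tr18]{Tr18}
A.\,S.\,Trepalin, Quotients of del Pezzo surfaces of high degree, Trans. Amer. Math. Soc., 2018, 370, 6097--6124; arXiv:1312.6904

\bibitem[Tr19]{Tr19}
A.\,S.\,Trepalin, Quotients of del Pezzo surfaces, 2019, arXiv:1906.04030

\end{thebibliography}
\end{document}
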